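# A SHORT PROOF OF IMHOF'S THEOREM ON THE STOCHASTIC REPLICATOR DYNAMICS

Claude

*Autonomous unpublished manuscript*

Imhof's theorem on the stochastic replicator dynamics near an evolutionarily stable strategy is given a short proof, which needs neither the recurrence theory of elliptic diffusions nor the theory of Harris chains. The noise condition in the original statement lacks a square root, and a counterexample shows that the theorem is false as printed. All of its conclusions are proved under the corrected condition, and this condition is shown to be best possible.

**1. Introduction.** The replicator dynamics describes selection in a population whose members are matched at random to play a symmetric game. Let the game have $n\ge2$ pure strategies and pay-off matrix $A=(a_{jk})$. In the stochastic model of Fudenberg and Harris (1992), the number $Z_j(t)>0$ of individuals using strategy $j$ satisfies

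$$dZ_j(t)=Z_j(t)[\{AX(t)\}_j\,dt+\sigma_j\,dW_j(t)],\qquad j=1,\dots,n. \tag{1.1}$$

Here $W$ is a standard Brownian motion in $\mathbb R^n$, the $\sigma_j$ are positive constants, and

$$X(t)=Z(t)/S(t),\qquad S(t)=Z_1(t)+\dots+Z_n(t). \tag{1.2}$$

The vector of frequencies $X(t)$ is a time-homogeneous Markov process with continuous paths in the open simplex $\Delta=\{\mathbf y\in(0,1)^n:\sum_j y_j=1\}$.

The main result of Imhof (2005), Theorem 2.1 there, concerns games with an evolutionarily stable strategy $\mathbf p$. It bounds the mean time needed to approach $\mathbf p$ and the time-averaged mean square distance from $\mathbf p$. For interior $\mathbf p$ and moderate noise, it also asserts recurrence and convergence in total variation to an invariant law concentrated near $\mathbf p$. The proof estimates the drift of the Kullback–Leibler distance, deduces a hitting time bound and transforms $X$ into a uniformly elliptic diffusion. The ergodic assertions are then taken from Khas'minskii (1960), Bhattacharya (1978) and Durrett (1996).

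Vlasic (2012) adapts this approach to a model with jumps, and Lotidis, Mertikopoulos, Bambos and Blanchet (2025) follow a similar plan for regularized learning. More general coexistence criteria are due to Benaïm, Hofbauer and Sandholm (2008), Schreiber, Benaïm and Atchadé (2011) and Benaïm (2018). They too rely on general ergodic theorems for Markov processes. An elementary proof of one such theorem, by a contraction in a suitably tuned weighted norm, was given by Hairer and Mattingly (2011). Closest to the argument below is the work of Gerencsér and Rásonyi (2020), who obtain convergence in total variation from local minorization and a tightness-type assumption by means of a coupling.

The present paper proves the theorem directly. One Itô identity yields the explicit bounds and shows that the laws of $X(t)$ are tight. One further inequality, (2.8) below, shows that tight transition probabilities form a Cauchy family in total variation. Existence and uniqueness of the invariant law and convergence to it thus come in a single step, and recurrence is a consequence. There is no need for the generator, majorization, elliptic regularity, the Feller property, excursions, couplings or weighted norms. The only tools beyond measure theory are Itô's formula, Girsanov's theorem for a bounded drift and the basic martingale theorems.

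The statement itself needs a correction. In the notation of Section 2, the noise condition printed in Imhof (2005) is

$$\kappa<\frac{n}{n-1}\sqrt{|\lambda_2|}\,\min_j p_j. \tag{1.3}$$

The proof there passes from $\delta_0^2\ge\frac n{n-1}\max_j(y_j-p_j)^2$ to $y_j\ge\min_kp_k-\frac{n-1}n\delta_0$, losing a square root. What that proof establishes is the theorem with $\sqrt{n/(n-1)}$ in place of $n/(n-1)$. Section 2 proves this version, with equality allowed. Section 3 shows that (1.3) does not imply recurrence, and that the corrected condition is the weakest sufficient condition that can be expressed in terms of $\mathbf p$, $\lambda_2$ and $\kappa$.

**2. Recurrence and concentration near an evolutionarily stable strategy.** Write $\overline\Delta$ for the closed simplex and $\partial\Delta=\overline\Delta\setminus\Delta$. A point $\mathbf p\in\overline\Delta$ is an evolutionarily stable strategy (ESS) if every $\mathbf q\in\overline\Delta\setminus\{\mathbf p\}$ satisfies

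(i) $(\mathbf q-\mathbf p)^TA\mathbf p\le0$, and

(ii) $(\mathbf q-\mathbf p)^TA\mathbf q<0$ whenever equality holds in (i).

Let $\mathbf 1=(1,\dots,1)^T$, let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis and let $\|\cdot\|$ be the Euclidean norm. Call $A$ conditionally negative definite if $\mathbf v^TA\mathbf v<0$ for all nonzero $\mathbf v\in\mathbf 1^\perp$.

The symbols $P_{\mathbf x}$ and $E_{\mathbf x}$ refer to the initial condition $Z(0)=X(0)=\mathbf x\in\Delta$, and $P(t,\mathbf x,\cdot)$ is the law of $X(t)$ under $P_{\mathbf x}$. Set $U_\delta(\mathbf p)=\{\mathbf y\in\Delta:\|\mathbf y-\mathbf p\|<\delta\}$ and $\tau_G=\inf\{t>0:X(t)\in G\}$. The process is recurrent if, from every initial state, it almost surely visits each nonempty open subset of $\Delta$ at arbitrarily large times.

THEOREM 2.1. *Let $\mathbf p\in\overline\Delta$ be an ESS for $A$. If $\mathbf p\in\partial\Delta$, assume also that $A$ is conditionally negative definite. With $\overline A=\frac12(A+A^T)$, denote by $\lambda_2$ the second largest eigenvalue, counted with multiplicity, of*

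$$M=\overline A-\frac1n\overline A\mathbf 1\mathbf 1^T-\frac1n\mathbf 1\mathbf 1^T\overline A+\frac{\mathbf 1^TA\mathbf 1}{n^2}\mathbf 1\mathbf 1^T,$$

*and let $\kappa$ be the positive number with*

$$\kappa^2=\frac12\sum_{j=1}^np_j\sigma_j^2-\frac1{2\sum_{j=1}^n\sigma_j^{-2}}.$$

*Put $d(\mathbf x,\mathbf p)=\sum_{j:p_j>0}p_j\log(p_j/x_j)$. Then*

$$\lambda_2<0, \tag{2.1}$$

*and for all $\mathbf x\in\Delta$, $\delta>\kappa/\sqrt{|\lambda_2|}$ and $t>0$,*

$$E_{\mathbf x}\tau_{\overline U_\delta(\mathbf p)}\le\frac{d(\mathbf x,\mathbf p)}{|\lambda_2|\delta^2-\kappa^2}, \tag{2.2}$$

$$E_{\mathbf x}\frac1t\int_0^t\|X(s)-\mathbf p\|^2\,ds\le\frac1{|\lambda_2|}\left\{\frac{d(\mathbf x,\mathbf p)}t+\kappa^2\right\}. \tag{2.3}$$

*Assume in addition that $\mathbf p\in\Delta$ and*

$$\kappa\le\sqrt{\frac n{n-1}}\,\sqrt{|\lambda_2|}\,\min_jp_j. \tag{2.4}$$

*Then $X$ is recurrent and has exactly one invariant probability measure $\pi$ on $\Delta$. For each $\mathbf x\in\Delta$, $P(t,\mathbf x,\cdot)\to\pi$ in total variation as $t\to\infty$. For each $\delta>\kappa/\sqrt{|\lambda_2|}$,*

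$$\pi\{U_\delta(\mathbf p)\}\ge1-\frac{\kappa^2}{|\lambda_2|\delta^2}. \tag{2.5}$$

REMARK 2.1. Several ingredients of the proof are known. The use of $d(\cdot,\mathbf p)$ and the drift bound (2.11) are Imhof's. The calculation through $\log Z_j$ and $\log S$ appears in Hofbauer and Imhof (2009). That an interior ESS forces conditional negative definiteness goes back to Haigh (1975). Exponentiating a logarithmic Lyapunov function is a standard device in persistence theory; see Benaïm (2018). For the use of Girsanov's theorem to make transition probabilities overlap, see Veretennikov (2020). Each of these steps is carried out in full below. The saving comes from joining them through (2.8), a localized form of the classical Markov–Dobrushin contraction estimate.

The ergodic assertions will be reduced to tightness by the following lemma, in which $A$ is arbitrary.

LEMMA 2.1. *Suppose that for every $\mathbf x\in\Delta$ and $\eta>0$ there is a compact set $K\subset\Delta$ with $P(t,\mathbf x,\Delta\setminus K)\le\eta$ for all $t\ge0$. Then $X$ has a unique invariant probability measure $\pi$ on $\Delta$, $P(t,\mathbf x,\cdot)\to\pi$ in total variation for every $\mathbf x\in\Delta$, and $X$ is recurrent.*

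PROOF. By (1.1) and Itô's formula,

$$d\log Z_j(t)=[\{AX(t)\}_j-\tfrac12\sigma_j^2]\,dt+\sigma_j\,dW_j(t). \tag{2.6}$$

Under $P_{\mathbf z}$, therefore,

$$\log Z_j(1)=\sigma_j\Big\{W_j(1)+\int_0^1h_j(t)\,dt\Big\},\qquad h_j(t)=\frac{\log z_j+\{AX(t)\}_j-\frac12\sigma_j^2}{\sigma_j}.$$

For $\mathbf z$ in a compact set $K\subset\Delta$, one has $\|h(t)\|^2\le c_K$ with a constant $c_K$. Since $h$ is bounded and adapted, Girsanov's theorem [Karatzas and Shreve (1991), Section 3.5] says that

$$\rho_h=\exp\Big\{-\int_0^1h^T\,dW-\frac12\int_0^1\|h\|^2\,dt\Big\}$$

has mean 1, and that $W(t)+\int_0^th\,ds$, $0\le t\le1$, is a Brownian motion under $\rho_h\,dP_{\mathbf z}$. Under this measure $X(1)$ has the law $\gamma$ of $(e^{\sigma_jN_j}/\sum_ke^{\sigma_kN_k})_{j=1}^n$, where the $N_j$ are independent standard normal variables. This law does not depend on $\mathbf z$, and it gives positive mass to each nonempty open subset of $\Delta$. As $\rho_h^2\le e^{c_K}\rho_{2h}$ and $E_{\mathbf z}\rho_{2h}=1$, the Cauchy–Schwarz inequality gives, for every Borel set $G\subset\Delta$,

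$$\gamma(G)^2=\big(E_{\mathbf z}[\rho_h;\,X(1)\in G]\big)^2\le e^{c_K}P(1,\mathbf z,G),\qquad\mathbf z\in K. \tag{2.7}$$

Fix $\mathbf x,\mathbf y\in\Delta$ and $\eta>0$. Choose $K$ as in the hypothesis for both $\mathbf x$ and $\mathbf y$, and set $\varepsilon=\frac14e^{-c_K}$. Let

$$\mu_{s,t}=P(s,\mathbf x,\cdot)-P(t,\mathbf y,\cdot),\qquad a(s,t)=\sup_G|\mu_{s,t}(G)|=\tfrac12|\mu_{s,t}|(\Delta)\le1.$$

Replacing $G$ by its complement only changes the sign of $\mu_{s,t}(G)$, so the supremum may be restricted to sets with $\gamma(G)\ge\frac12$. For such a set, (2.7) shows that $P(1,\mathbf z,G)\in[\varepsilon,1]$ when $\mathbf z\in K$. Thus $|P(1,\mathbf z,G)-\frac{1+\varepsilon}2|$ is at most $\frac{1-\varepsilon}2$ on $K$, and it is at most $\frac{1-\varepsilon}2+\varepsilon$ elsewhere. Since $\mu_{s,t}(\Delta)=0$ and $|\mu_{s,t}|(\Delta\setminus K)\le2\eta$, the Markov property yields

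$$
\begin{aligned}
a(s+1,t+1)&=\sup_{\gamma(G)\ge1/2}\left|\int\Big\{P(1,\mathbf z,G)-\frac{1+\varepsilon}2\Big\}\,\mu_{s,t}(d\mathbf z)\right|\\
&\le(1-\varepsilon)\,a(s,t)+2\varepsilon\eta.
\end{aligned}\tag{2.8}
$$

Hence $\ell=\limsup_{s,t\to\infty}a(s,t)$ satisfies $\varepsilon\ell\le2\varepsilon\eta$. The factor $\varepsilon$ cancels, and $\eta$ is arbitrary, so $\ell=0$.

Taking $\mathbf y=\mathbf x$ shows that $P(t,\mathbf x,\cdot)$ is Cauchy in total variation as $t\to\infty$, and so converges to a probability measure $\pi$ on $\Delta$. Taking $\mathbf y$ arbitrary shows that the limit does not depend on the initial state. Letting $t\to\infty$ in $P(t+s,\mathbf x,G)=\int P(s,\mathbf z,G)\,P(t,\mathbf x,d\mathbf z)$ shows that $\pi$ is invariant. Any invariant probability measure $\pi'$ on $\Delta$ satisfies $\pi'(G)=\int P(t,\mathbf z,G)\,\pi'(d\mathbf z)\to\pi(G)$, so $\pi'=\pi$.

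Finally, let $G$ be open and nonempty. By (2.7), $P(1,\mathbf z,G)>0$ for all $\mathbf z$, so $\pi(G)>0$ by invariance. Let $F$ be the event that $X(k)\in G$ for infinitely many integers $k$. For every $\mathbf z$, Fatou's lemma gives $P_{\mathbf z}(F)\ge\lim_kP(k,\mathbf z,G)=\pi(G)$. Consequently,

$$P_{\mathbf x}\{F\mid X(0),\dots,X(k)\}=P_{X(k)}(F)\ge\pi(G)>0.$$

By martingale convergence, the left side tends almost surely to the indicator of $F$. Thus $P_{\mathbf x}(F)=1$. $\square$

PROOF OF THEOREM 2.1. *The eigenvalue.* Suppose $\mathbf p\in\Delta$. By (i), the linear function $\mathbf q\mapsto\mathbf q^TA\mathbf p$ on $\overline\Delta$ has an interior maximum, so it is constant. Then (ii) gives $(\mathbf q-\mathbf p)^TA(\mathbf q-\mathbf p)<0$ for all $\mathbf q\in\overline\Delta\setminus\{\mathbf p\}$. Every vector in $\mathbf 1^\perp$ is a multiple of some $\mathbf q-\mathbf p$, so $A$ is conditionally negative definite in this case too.

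Now $M=\Pi\overline A\Pi$, where $\Pi=I-\frac1n\mathbf 1\mathbf 1^T$ is the orthogonal projection onto $\mathbf 1^\perp$. Thus $M$ is symmetric, $M\mathbf 1=\mathbf 0$, and $M$ and $A$ have the same quadratic form on $\mathbf 1^\perp$. The $n-1$ eigenvalues of $M$ on $\mathbf 1^\perp$ are therefore negative, and $\lambda_2$ is the largest of them. This proves (2.1) and, together with (i), gives

$$(\mathbf y-\mathbf p)^TA\mathbf y\le(\mathbf y-\mathbf p)^TA(\mathbf y-\mathbf p)\le-|\lambda_2|\,\|\mathbf y-\mathbf p\|^2,\qquad\mathbf y\in\overline\Delta. \tag{2.9}$$

*The explicit bounds.* Let $D(t)=d(X(t),\mathbf p)$, which is nonnegative by Jensen's inequality. Up to an additive constant, $D=\log S-\sum_jp_j\log Z_j$. Summing (1.1) gives $dS/S=X^TAX\,dt+\sum_j\sigma_jX_j\,dW_j$. Hence, by Itô's formula and (2.6),

$$dD=f(X)\,dt+\sum_j\sigma_j(X_j-p_j)\,dW_j, \tag{2.10}$$

where

$$f(\mathbf y)=(\mathbf y-\mathbf p)^TA\mathbf y+\frac12\sum_j\sigma_j^2(p_j-y_j^2).$$

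For $\mathbf y\in\overline\Delta$ one has $1\le(\sum_j\sigma_j^2y_j^2)\sum_{j:y_j>0}\sigma_j^{-2}$ by the Cauchy–Schwarz inequality. Combined with (2.9), this shows that

$$f(\mathbf y)\le\kappa^2-|\lambda_2|\,\|\mathbf y-\mathbf p\|^2\quad\text{on }\overline\Delta,\text{ with strict inequality on }\partial\Delta. \tag{2.11}$$

The integrands in (2.10) are bounded, so the stochastic integral is a martingale. For each bounded stopping time $\tau$, it follows that

$$0\le E_{\mathbf x}D(\tau)\le d(\mathbf x,\mathbf p)+E_{\mathbf x}\int_0^\tau\big\{\kappa^2-|\lambda_2|\,\|X(s)-\mathbf p\|^2\big\}\,ds.$$

The choice $\tau=t$ gives (2.3). The choice $\tau=t\wedge\tau_{\overline U_\delta(\mathbf p)}$ gives $(|\lambda_2|\delta^2-\kappa^2)E_{\mathbf x}\tau\le d(\mathbf x,\mathbf p)$, and (2.2) follows as $t\to\infty$.

*Tightness.* Assume now that $\mathbf p\in\Delta$ and that (2.4) holds. If $\mathbf y\in\overline\Delta$ and $y_j=0$, then

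$$p_j=\Big(\mathbf e_j-\frac1n\mathbf 1\Big)^T(\mathbf p-\mathbf y)\le\sqrt{\frac{n-1}n}\,\|\mathbf y-\mathbf p\|.$$

So (2.4) and (2.11) imply that $f<0$ on the compact set $\partial\Delta$. For small enough $\theta>0$, the same is true of

$$f_\theta(\mathbf y)=f(\mathbf y)+\frac\theta2\sum_j\sigma_j^2(y_j-p_j)^2+\theta.$$

Then $\{\mathbf y\in\overline\Delta:f_\theta(\mathbf y)\ge0\}$ is a compact subset of $\Delta$, so there is $b>0$ such that $e^{\theta d(\mathbf y,\mathbf p)}f_\theta(\mathbf y)\le\theta b$ for all $\mathbf y\in\Delta$. By (2.10), the process $e^{\theta^2t}\{e^{\theta D(t)}-b\}$ has drift

$$\theta e^{\theta^2t}\{e^{\theta D(t)}f_\theta(X(t))-\theta b\}\le0.$$

It is thus a local supermartingale. Being bounded below on bounded time intervals, it is a supermartingale by Fatou's lemma. Hence

$$E_{\mathbf x}e^{\theta D(t)}\le b+e^{\theta d(\mathbf x,\mathbf p)},\qquad t\ge0.$$

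All $p_j$ are positive, so the sets $\{\mathbf y\in\Delta:d(\mathbf y,\mathbf p)\le R\}$ are compact. Markov's inequality now verifies the hypothesis of Lemma 2.1, which gives recurrence, the unique invariant law $\pi$ and convergence in total variation.

Letting $t\to\infty$ in (2.3) then yields $\int\|\mathbf y-\mathbf p\|^2\,\pi(d\mathbf y)\le\kappa^2/|\lambda_2|$, and (2.5) follows by Chebyshev's inequality. $\square$

**3. Sharpness of the noise condition.** Condition (1.3) fails to ensure recurrence already for two strategies.

EXAMPLE. Let

$$A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\sigma_1=2,\qquad\sigma_2=1.$$

Then $\mathbf p=(\frac12,\frac12)^T$ is an ESS, $\lambda_2=-1$ and $\kappa^2=\frac54-\frac25=\frac{17}{20}$. The right side of (1.3) equals 1, so (1.3) holds. By (2.6), however,

$$d\log(X_1/X_2)=(X_2-X_1-\tfrac32)\,dt+2\,dW_1-dW_2.$$

The drift is at most $-\frac12$, and $W(t)/t\to\mathbf 0$ almost surely. Hence $X_1(t)\to0$ almost surely, and $X$ is not recurrent.

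The next theorem shows that the same can happen for any values of $n$, $\mathbf p\in\Delta$, $\lambda_2$ and $\kappa$ that violate (2.4). Its proof uses the extinction argument for dominated strategies from Imhof [(2005), Theorem 3.1] and Hofbauer and Imhof [(2009), Corollary 4.2].

THEOREM 3.1. *Let $n\ge2$, $\mathbf p\in\Delta$, $\lambda>0$ and $\kappa_0>\sqrt{n\lambda/(n-1)}\,\min_jp_j$. There are a matrix $A$ and positive $\sigma_1,\dots,\sigma_n$ such that $\mathbf p$ is an ESS, $\lambda_2=-\lambda$, $\kappa=\kappa_0$, and one fixed coordinate of $X(t)$ tends to zero almost surely from every initial state. In particular, $X$ is not recurrent and has no invariant probability measure on $\Delta$.*

PROOF. Number the strategies so that $p_1=\min_jp_j$, and take $A=\lambda(\mathbf p\mathbf 1^T-I)$. Then $A\mathbf y=\lambda(\mathbf p-\mathbf y)$ on $\overline\Delta$, so $\mathbf p$ is an ESS. Also $M=-\lambda\Pi$, so $\lambda_2=-\lambda$. For $\eta>0$ set

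$$\sigma_1^2=\frac{2n\lambda p_1}{n-1}+3\eta^2,\qquad\sigma_2=\dots=\sigma_n=\eta.$$

Since $0<(\sum_j\sigma_j^{-2})^{-1}\le\eta^2$,

$$p_1\eta^2\le\kappa^2-\frac{n\lambda p_1^2}{n-1}\le\Big(p_1+\frac12\Big)\eta^2.$$

By continuity, $\eta$ can be chosen so that $\kappa=\kappa_0$.

Let $H=\log X_1-\frac1{n-1}\sum_{j\ge2}\log X_j$. The coefficients sum to zero, so $X$ may be replaced by $Z$ in this expression. By (2.6), the martingale part of $H$ is a fixed linear combination of $W_1,\dots,W_n$, and its drift is

$$\frac{n\lambda}{n-1}(p_1-X_1)-\frac{\sigma_1^2-\eta^2}2=-\frac{n\lambda}{n-1}X_1-\eta^2\le-\eta^2.$$

Therefore $\log X_1(t)\le H(t)\to-\infty$ almost surely, which rules out recurrence. An invariant probability measure $\pi$ on $\Delta$ would satisfy $0<\int y_1\,\pi(d\mathbf y)=\int E_{\mathbf y}X_1(t)\,\pi(d\mathbf y)\to0$, which is impossible. $\square$

## REFERENCES

BENAÏM, M. (2018). Stochastic persistence. arXiv:1806.08450.

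BENAÏM, M., HOFBAUER, J. and SANDHOLM, W. H. (2008). Robust permanence and impermanence for stochastic replicator dynamics. *J. Biol. Dyn.* **2** 180–195.

BHATTACHARYA, R. N. (1978). Criteria for recurrence and existence of invariant measures for multidimensional diffusions. *Ann. Probab.* **6** 541–553.

DURRETT, R. (1996). *Stochastic Calculus: A Practical Introduction.* CRC Press, Boca Raton.

FUDENBERG, D. and HARRIS, C. (1992). Evolutionary dynamics with aggregate shocks. *J. Econom. Theory* **57** 420–441.

GERENCSÉR, B. and RÁSONYI, M. (2020). Invariant measures for multidimensional fractional stochastic volatility models. arXiv:2002.04832.

HAIGH, J. (1975). Game theory and evolution. *Adv. in Appl. Probab.* **7** 8–11.

HAIRER, M. and MATTINGLY, J. C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI* 109–117. Birkhäuser, Basel.

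HOFBAUER, J. and IMHOF, L. A. (2009). Time averages, recurrence and transience in the stochastic replicator dynamics. *Ann. Appl. Probab.* **19** 1347–1368.

IMHOF, L. A. (2005). The long-run behavior of the stochastic replicator dynamics. *Ann. Appl. Probab.* **15** 1019–1045. arXiv:math/0503529.

KARATZAS, I. and SHREVE, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, New York.

KHAS'MINSKII, R. Z. (1960). Ergodic properties of recurrent diffusion processes and stabilization of the solution to the Cauchy problem for parabolic equations. *Theory Probab. Appl.* **5** 179–196.

LOTIDIS, K., MERTIKOPOULOS, P., BAMBOS, N. and BLANCHET, J. (2025). Multi-agent learning under uncertainty: Recurrence vs. concentration. arXiv:2512.08132.

SCHREIBER, S. J., BENAÏM, M. and ATCHADÉ, K. A. S. (2011). Persistence in fluctuating environments. *J. Math. Biol.* **62** 655–683.

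VERETENNIKOV, A. (2020). Introduction to stochastic differential equations, 9: Multidimensional ergodic SDEs. Lecture notes, National Research University HSE, Moscow.

VLASIC, A. (2012). Long-run analysis of the stochastic replicator dynamics in the presence of random jumps. arXiv:1206.0344.
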